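\documentclass[a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,mathtools,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{hyp}{Hypothesis}
\renewcommand*{\thehyp}{\Alph{hyp}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\setlist[enumerate]{label=\upshape(\roman*)}

\newcommand{\IR}{\mathbb R}
\newcommand{\IN}{\mathbb N}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\ph}{\varphi}
\newcommand{\ad}{a^\dagger}
\newcommand{\chr}{\mathbf 1}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\br}[1]{\langle#1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of Lieb--Robinson bounds for smeared continuum fermions}
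\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Lieb--Robinson bounds of Hinrichs, Lemm, and Siebert for fermions in $\IR^d$ with a smeared pair interaction. The one-body bound follows by induction from the boundedness of Sobolev norms, and its light cone is exactly linear. The many-body bound then follows from Gr\"onwall's lemma. We obtain it with a volume factor of the kind familiar from lattice systems. This factor is absent from the original statement, and we show that the statement is false without it.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Lieb--Robinson bounds (LRBs) \cite{LR} quantify how long distant observables of a many-body system continue to commute, or anticommute, approximately. On a lattice, they follow from an integral inequality and a decay profile that is stable under convolution \cite{HK,NOS}. In the continuum, one must also deal with particles of arbitrarily high velocity.

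Gebert, Nachtergaele, Reschke, and Sims \cite{GNRS} proved an LRB for fermions in $\IR^d$ whose interaction is smeared with a Gaussian $\ph$ and acts in a bounded region $\Lambda$. Hinrichs, Lemm, and Siebert \cite{HLS} took up this model for finitely differentiable external potentials $V$ and polynomially decaying interactions $W$. Other continuum LRBs concern localized frames \cite{BD} and, in a state-dependent norm, unsmeared fermions in one dimension \cite{LLS}.

There are two main results in \cite{HLS}. Let $T=-\frac12\Delta+V$ and $G_{n,t}(x)=(1\wedge\br t/\abs x)^n$. If $V$ has $2n$ bounded derivatives and $\delta>0$, the \textit{one-body LRB} \cite[Theorem~2.2]{HLS} reads
\begin{equation}\label{eq:HLSob}
\abs{\br{f,\e^{-\ii tT}\ph(\cdot-x)}}^2\le C\br t^{1+2\delta}\int G_{n,t}(x-y)\abs{f(y)}^2\dd y .
\end{equation}
The \textit{many-body LRB} \cite[Theorem~2.7]{HLS} concerns the contribution $F_t^\Lambda(f,g)$ of the interaction to the anticommutators of two fields, defined in \eqref{eq:F} below. If in addition $W$ is integrable and decays like $\abs x^{-n}$, it asserts that
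\begin{equation}\label{eq:HLSmb}
F_t^\Lambda(f,g)^2\le C_1\abs t\br t^{2(1+2\delta+d)}\exp\big(C_2\br t^{1+2\delta+3d}t^2\big)\,I_{n,t}(f,g),
\end{equation}
where
\[
I_{n,t}(f,g)\coloneqq\iint G_{n,t}(x-y)\abs{f(x)}^2\abs{g(y)}^2\dd x\dd y .
\]

In this paper, we prove both bounds by elementary means. Theorem~\ref{thm:ob} gives \eqref{eq:HLSob} without the factor $\br t^{1+2\delta}$ and with about a quarter of the derivatives.

The many-body statement needs a \textit{correction}: with constants independent of $\Lambda$, $f$, and $g$, the inequality \eqref{eq:HLSmb} is false (Proposition~\ref{prop:counter}). If a normalized $f=g$ is spread over a large ball, then $I_{n,t}(f,f)$ tends to zero, whereas the mean field acting on the particle does not. The error enters in \cite[Lemma~4.1]{HLS}, where the Cauchy--Schwarz inequality is applied to a space-time integral and only the length of the time interval is accounted for. Theorem~\ref{thm:mb} gives \eqref{eq:HLSmb} for each fixed $\Lambda$ under the hypotheses of \cite{HLS}. It also gives \eqref{eq:HLSmb} uniformly in $\Lambda$, with a factor proportional to the size of the smaller of the two supports. This holds in a wider range of parameters than the argument of \cite{HLS} addresses, and the order of the factor is optimal.

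\medskip
Let us compare the \textit{methods}. The proof of \eqref{eq:HLSob} in \cite{HLS} rederives the maximal velocity estimate of \cite{APSS} with constants uniform in an energy cutoff, by means of propagation observables, commutator expansions, and almost analytic extensions. The cutoff is then removed by tail estimates and an optimization. We introduce no energy cutoff. The group $\e^{-\ii tT}$ is bounded on Sobolev spaces uniformly in time, and commuting it with a spatial cutoff at distance $R$ gains a factor $\br t/R$ at the price of one derivative. Doing this repeatedly is the whole argument. The exchange of decay for derivatives is classical: it underlies the bounds on position moments in \cite{Hun,RS,Oza} and \cite[Appendix~A]{BS}, of which Proposition~\ref{prop:tail} is a version with bounded weights.

For the many-body bound we start, as \cite{HLS} does, from the integral inequality of \cite[Lemma~4.1]{GNRS}, whose proof we include. Both papers iterate it and estimate the resulting series term by term. We instead divide by one weight and apply the scalar Gr\"onwall lemma. The weight plays the role of the decay profiles of \cite{HK,NOS}. We build it as a geometric series, a device known in harmonic analysis as the Rubio de Francia iteration.

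\subsection*{Organization of the paper}
Section~\ref{sec:results} contains the hypotheses and the statements. The one-body bound is proved in Section~\ref{sec:ob} and the many-body bound in Section~\ref{sec:mb}. Section~\ref{sec:counter}, on which neither proof depends, contains the counterexample.

\subsection*{Notation}
\begin{itemize}
\item $\br t\coloneqq(1+\abs t^2)^{1/2}$, and $\wedge$, $\vee$ stand for minimum and maximum.
\item $B_R(x)$ is the closed ball of radius $R$ about $x$, and $B_R\coloneqq B_R(0)$. The least number of unit balls that cover $X\subset\IR^d$ is $\mathcal N(X)\le\infty$.
\item $\norm\cdot$ is the $L^2$-norm or the operator norm, and $H^j=H^j(\IR^d)$ is the Sobolev space.
\item $\ph\ne0$ is a fixed Schwartz function and $\ph_x\coloneqq\ph(\cdot-x)$. The main example is the Gaussian $\ph^\sigma(y)=(\pi\sigma^2)^{-d/2}\e^{-y^2/2\sigma^2}$, and $\lesssim$ hides a constant independent of $\sigma\in(0,1]$.
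\item In the proofs, $C$ denotes varying constants that depend only on $d$, $V$, $W$, and the exponents.
\end{itemize}
We write $G_{n,t}(R)$ for the value of $G_{n,t}$ at $\abs x=R$, and note that
\begin{equation}\label{eq:G}
G_{n,t}(x/j)\le j^nG_{n,t}(x)\quad\text{if }j\ge1,\qquad
G_{n,t}(x')\le3^nG_{n,t}(x)\quad\text{if }\abs{x-x'}\le2\br t .
\end{equation}

\section{Model and main results}\label{sec:results}
\noindent
The one-particle Hamiltonian is $T\coloneqq-\frac12\Delta+V$ with domain $H^2$.

\begin{hyp}\label{hyp:V}
$V$ is real, and its derivatives of orders $0,\dots,n_V$ are essentially bounded, where $n_V\ge2$.
\end{hyp}

This agrees with Hypothesis~A of \cite{HLS}, where $V$ itself is only required to be $\Delta$-bounded. Indeed, testing against the translates of a bump function shows that a $\Delta$-bounded Lipschitz function is bounded.

\begin{thm}[One-body Lieb--Robinson bound]\label{thm:ob}
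Assume Hypothesis~\ref{hyp:V} and let $n\in\IN$. There are constants $C^0_{\mathrm{ob}},C^1_{\mathrm{ob}}$ such that the following holds for all $x\in\IR^d$, $t\in\IR$, and $f\in L^2(\IR^d)$.
\begin{enumerate}
\item If $n\le2n_V+3$, then
\[
\abs{\br{f,\e^{-\ii tT}\ph_x}}^2\le C^0_{\mathrm{ob}}\int G_{n,t}(x-y)\abs{f(y)}^2\dd y .
\]
\item If $n\le2n_V-1$, then
\[
\abs{\br{f,(\e^{-\ii tT}-1)\ph_x}}^2\le C^1_{\mathrm{ob}}\,t^2\int G_{n,t}(x-y)\abs{f(y)}^2\dd y .
\]
\end{enumerate}
For $\ph=\ph^\sigma$, one has $C^j_{\mathrm{ob}}\lesssim\sigma^{-d-2n-4j}$.
\end{thm}

\begin{rem}
This contains both parts of \cite[Theorem~2.2]{HLS}, which assume $2n\le n_V$ and $2n+2\le n_V$, respectively, and the dependence on $\sigma$ in \cite[Remark~2.3]{HLS}.
\end{rem}

We turn to the interacting system.

\begin{hyp}\label{hyp:W}
$W\in L^1(\IR^d)$ is real and even, and $\abs{W(x)}\le c_W(1\wedge\abs x^{-1})^{n_W}$ for some $c_W>0$ and $n_W\in\IN$.
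\end{hyp}

Let $a(f)$ and $\ad(f)$ be the annihilation and creation operators on the fermionic Fock space over $L^2(\IR^d)$. They have norm $\norm f$ and obey the canonical anticommutation relations (CAR) $\{a(f),a(g)\}=0$ and $\{a(f),\ad(g)\}=\br{f,g}$. We abbreviate $a_x\coloneqq a(\ph_x)$. For bounded measurable $\Lambda\subset\IR^d$, set
\[
H_\Lambda\coloneqq\dG(T)+W_\Lambda,\qquad
W_\Lambda\coloneqq\int_\Lambda\int_\Lambda W(x-y)\,\ad_x\ad_ya_ya_x\dd x\dd y .
\]
The operator $W_\Lambda$ is bounded. Let $\tau_t^\Lambda(A)\coloneqq\e^{\ii tH_\Lambda}A\e^{-\ii tH_\Lambda}$, and let $\tau^0_t$ be the same for $W=0$, so that $\tau_t^0(a(f))=a(\e^{\ii tT}f)$. The quantity studied in \cite{GNRS,HLS} is
\begin{equation}\label{eq:F}
F_t^\Lambda(f,g)\coloneqq\norm{\{\tau_t^\Lambda(a(f))-\tau_t^0(a(f)),\ad(g)\}}+\norm{\{\tau_t^\Lambda(\ad(f)),\ad(g)\}} .
\end{equation}

\begin{thm}[Many-body Lieb--Robinson bound]\label{thm:mb}
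Assume Hypotheses~\ref{hyp:V} and~\ref{hyp:W}, and let $n\in\IN$ with $n\le(n_V+2)\wedge n_W$. There are constants $C_1,C_2>0$ independent of $\Lambda$, the first also independent of $W$, such that with
\[
\Xi(t)\coloneqq C_1\abs t\br t^{2d}\exp\big(C_2\br t^{2d}t^2\big)
\]
the following holds for all $f,g\in L^2(\IR^d)$ and $t\in\IR$.
\begin{enumerate}
\item For each $\Lambda$ there is $N<\infty$, independent of $f$, $g$, and $t$, such that
\begin{equation}\label{eq:main}
F_t^\Lambda(f,g)^2\le N\,\Xi(t)\iint\Big(1\wedge\frac{\br t}{\abs{x-y}}\Big)^n\abs{f(x)}^2\abs{g(y)}^2\dd x\dd y .
\end{equation}
\item If $n_V\ge d-1$, then \eqref{eq:main} holds with $N=\mathcal N(\supp f)\wedge\mathcal N(\supp g)\wedge\mathcal N(\Lambda)$.
\item If $n>d$, then, for supports of any size and every $\Lambda$,
\[
F_t^\Lambda(f,g)\le\big(\br t^d\,\Xi(t)\big)^{1/2}\,G_{n-d,t}\big(\dist(\supp f,\supp g)\big)\norm f\norm g .
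\]
\end{enumerate}
For $\ph=\ph^\sigma$, one has $C_1\lesssim\sigma^{-2d-2m}$ and $C_2\lesssim\sigma^{-4d-4m}$, where $m=n\vee(d+1)$.
\end{thm}

\begin{rem}
Every $n\le\frac12n_V\wedge n_W$ is admitted, and the powers of $\br t$ in $\Xi$ are smaller than those in \eqref{eq:HLSmb} for every $\delta>0$. The condition $n_V\ge d-1$ in (ii) is automatic for $d\le3$. It is also implied by the condition $d<n\le\frac12n_V$, which the argument of \cite{HLS} needs (see Corollary~4.3 and Lemma~B.1 there), although the theorem there does not list $n>d$. For $n_V<d-1$ we make no claim of uniformity in $\Lambda$.
\end{rem}

\begin{rem}
The construction of the infinite-volume dynamics in \cite[Corollary~2.11]{HLS} uses \eqref{eq:HLSmb} with one compactly supported argument, which is covered by (ii). For two supports of arbitrary size, \eqref{eq:HLSmb} would have given the decay exponent $n/2$. Part (iii) gives $n-d$. This is weaker for $n<2d$ and stronger for $n>2d$, the range assumed in that corollary.
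\end{rem}

Our last result shows that $N$ cannot be dropped from \eqref{eq:main}, whatever the function $\Xi$, and that for $n>d$ its order in (ii) is optimal.

\begin{prop}[Necessity of the volume factor]\label{prop:counter}
Let $V=0$ and $\ph=\ph^\sigma$, and let $W\ge0$ satisfy Hypothesis~\ref{hyp:W} with $\norm W_1>0$. For every sufficiently small $t>0$ there are balls $\Lambda_L$ and normalized functions $f_L$ supported in $B_L$ such that
\[
\liminf_{L\to\infty}F_t^{\Lambda_L}(f_L,f_L)>0,\qquad\text{whereas}\qquad\lim_{L\to\infty}I_{n,t}(f_L,f_L)=0\quad\text{for all }n\ge1 .
\]
If $n>d$, then $I_{n,t}(f_L,f_L)=O(L^{-d})$.
\end{prop}

\section{From Sobolev Norms to the One-Body Bound}\label{sec:ob}
\noindent
In this section, constants depend on $V$ only through the suprema in Hypothesis~\ref{hyp:V}. In particular, they do not change when $V$ is translated.

\begin{lem}\label{lem:sob}
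For $j=0,\dots,n_V+2$, the group $\e^{-\ii tT}$ is strongly continuous on $H^j$ and bounded there uniformly in $t\in\IR$.
\end{lem}

\begin{proof}
This is clear for $j=0$. It holds for $j=1$ because $\norm{(T+c)^{1/2}\,\cdot\,}$ is an equivalent norm on $H^1$ for large $c$. For $j\le n_V$, multiplication by $V$ is bounded on $H^j$, and $(c-\frac12\Delta)^{-1}$ has norm $1/c$ there. Hence, for large $c$,
\[
T+c=\big(1+V(c-\tfrac12\Delta)^{-1}\big)(c-\tfrac12\Delta)
\]
is an isomorphism from $H^{j+2}$ onto $H^j$. It commutes with the group, so the claim passes from $j$ to $j+2$.
\end{proof}

We measure initial data by $\norm\psi_{m,x}\coloneqq\sum_{\abs\alpha\le m}\norm{\br{\,\cdot-x}^m\partial^\alpha\psi}$. By scaling,
\begin{equation}\label{eq:gauss}
\norm{\ph^\sigma}_{m,0}\lesssim\sigma^{-d/2-m}.
\end{equation}

\begin{prop}\label{prop:tail}
Let $1\le m\le n_V+2$ and $\psi\in H^{m\vee2}$. Then
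\[
\norm{\chr_{\{\abs{\cdot-x}\ge R\}}\e^{-\ii tT}\psi}\le C\,G_{m,t}(R)\norm\psi_{m,x}\qquad\text{for all }x\in\IR^d,\ R>0,\ t\in\IR .
\]
\end{prop}

\begin{proof}
We may assume $x=0$ and $\norm\psi_{m,0}=1$. Let $\psi_t\coloneqq\e^{-\ii tT}\psi$. Fix a smooth function $\chi$ that vanishes on $B_{2/3}$ and equals one outside $B_1$, and put $\chi_R\coloneqq\chi(\cdot/R)$. We show by induction on $j=0,\dots,m$ that
\begin{equation}\label{eq:ind}
\norm{\chi_R\psi_t}_{H^{m-j}}\le C\big(\br t/R\big)^j\qquad\text{for all }R\ge2^j,\ t\in\IR .
\end{equation}
The case $j=0$ follows from Lemma~\ref{lem:sob}. Let $j\ge1$. The commutator $[\chi_R,T]=\nabla\chi_R\cdot\nabla+\frac12(\Delta\chi_R)$ maps $H^{m-j+1}$ to $H^{m-j}$ with norm at most $C/R$. Since $\chi_{R/2}=1$ near $\supp\chi_R$, Duhamel's formula reads
\[
\chi_R\psi_t=\e^{-\ii tT}\chi_R\psi-\ii\int_0^t\e^{-\ii(t-s)T}[\chi_R,T]\,\chi_{R/2}\psi_s\dd s .
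\]
We have $\norm{\chi_R\psi}_{H^m}\le CR^{-m}$, so Lemma~\ref{lem:sob} and the induction hypothesis give
\[
\norm{\chi_R\psi_t}_{H^{m-j}}\le CR^{-m}+C\frac{\abs t}R\Big(\frac{2\br t}R\Big)^{j-1}\le C\Big(\frac{\br t}R\Big)^j .
\]
This proves \eqref{eq:ind}. The case $j=m$ yields the proposition for $R\ge2^m\br t$. For smaller $R$, it follows from $\norm{\psi_t}\le1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:ob}}]
Let $m\coloneqq\lfloor n/2\rfloor+1$, so that $m\le n<2m$. We have $m\le n_V+2$ in (i) and $m\le n_V$ in (ii). For $\psi_s=\e^{-\ii sT}\psi$ and $\abs s\le\abs t$, Fubini's theorem and Proposition~\ref{prop:tail} give
\[
\int\frac{\abs{\psi_s(y)}^2}{G_{n,t}(x-y)}\dd y
=\norm\psi^2+\int_1^\infty nr^{n-1}\norm{\chr_{\{\abs{\cdot-x}\ge r\br t\}}\psi_s}^2\dd r\le C\norm\psi_{m,x}^2 .
\]
Therefore, by the Cauchy--Schwarz inequality,
\[
\abs{\br{f,\e^{-\ii sT}\psi}}^2\le C\norm\psi_{m,x}^2\int G_{n,t}(x-y)\abs{f(y)}^2\dd y .
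\]
For (i), take $\psi=\ph_x$. For (ii), take $\psi=T\ph_x$, which satisfies $\norm\psi_{m,x}\le C\norm\ph_{m+2,0}$, and use $(\e^{-\ii tT}-1)\ph_x=-\ii\int_0^t\e^{-\ii sT}\psi\dd s$. The dependence on $\sigma$ follows from \eqref{eq:gauss}.
\end{proof}

\section{From Gr\"onwall's Lemma to the Many-Body Bound}\label{sec:mb}
\noindent
We fix $\Lambda$, $g$, and $t>0$; negative times are treated in the same way. We may assume $\norm W_1>0$, since otherwise $F^\Lambda_t=0$. For a bounded operator $A$, define
\[
\abs A_g\coloneqq\norm{\{A,\ad(g)\}}+\norm{\{A,a(g)\}},\qquad\text{and let}\qquad u_s(x)\coloneqq\abs{\tau_s^\Lambda(a_x)}_g .
\]
This seminorm satisfies $\abs{A^*}_g=\abs A_g$. By the CAR, $F_r^\Lambda(f,g)=\abs{\tau_r^\Lambda(a(f))-\tau_r^0(a(f))}_g$, and thus
\begin{equation}\label{eq:uF}
u_r(x)\le\abs{\br{g,\e^{\ii rT}\ph_x}}+F_r^\Lambda(\ph_x,g).
\end{equation}
Conversely, $u$ controls $F$, as observed in \cite[Lemma~4.1]{GNRS}.

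\begin{lem}\label{lem:duhamel}
For all $f\in L^2(\IR^d)$ and $r\ge0$,
\[
F_r^\Lambda(f,g)\le2\norm\ph^2\int_0^r\!\int_\Lambda\int_\Lambda\abs{\br{f,\e^{-\ii(r-s)T}\ph_x}}\,\abs{W(x-y)}\,\big(u_s(x)+2u_s(y)\big)\dd y\dd x\dd s .
\]
\end{lem}

\begin{proof}
Duhamel's formula for the bounded perturbation $W_\Lambda$ is
\[
\tau_r^\Lambda(a(f))-\tau_r^0(a(f))=\ii\int_0^r\tau_s^\Lambda\big([W_\Lambda,a(\e^{\ii(r-s)T}f)]\big)\dd s .
\]
It shows in particular that $\tau_r^\Lambda(a(f))$ is norm continuous in $r$, so $u$ is continuous. By the CAR and the evenness of $W$,
\[
[W_\Lambda,a(h)]=-2\int_\Lambda\int_\Lambda\br{h,\ph_x}W(x-y)\,\ad_ya_ya_x\dd y\dd x .
\]
Finally, the identity
\[
\{A_1A_2A_3,B\}=A_1A_2\{A_3,B\}-A_1\{A_2,B\}A_3+\{A_1,B\}A_2A_3
\]
gives $\abs{\tau_s^\Lambda(\ad_ya_ya_x)}_g\le\norm\ph^2(u_s(x)+2u_s(y))$.
\end{proof}

Until the proof of part (i) at the end of this section, we assume $n_V\ge d-1$. Then $m\coloneqq n\vee(d+1)$ is at most $n_V+2$. We dominate both kernels in Lemma~\ref{lem:duhamel} by one even probability density $p$, and we form a second one, $k$, from its convolution powers:
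\[
p\coloneqq\frac12\Big(\frac{G_{m,t}}{\norm{G_{m,t}}_1}+\frac{\abs W}{\norm W_1}\Big),\qquad
k\coloneqq\sum_{j=1}^\infty2^{-j}p^{*j}.
\]
These satisfy
\begin{equation}\label{eq:k}
p+p*k=2k\qquad\text{and}\qquad k\le C\,G_{n,t}.
\end{equation}
The identity is immediate. For the inequality, note that $p\le CG_{n,t}$. If $j$ vectors add up to $x$, then one of them has length at least $\abs x/j$. Bounding the corresponding factor of $p^{*j}(x)$ and integrating out the others gives $p^{*j}(x)\le Cj\,G_{n,t}(x/j)\le Cj^{n+1}G_{n,t}(x)$, which is summable against $2^{-j}$.

To bound the overlaps in terms of $p$, we use the local quadratic mean
\[
\tilde f(y)\coloneqq\abs{B_{\br t}}^{-1/2}\norm{\chr_{B_{\br t}(y)}f},
\qquad\text{for which}\qquad\norm{\tilde f}=\norm f\quad\text{and}\quad\abs{\br{f,h}}\le\int\tilde f\,\tilde h
\]
by Fubini's theorem and the Cauchy--Schwarz inequality. Let $h=\e^{-\ii sT}\ph_x$ with $\abs s\le t$. Then $\tilde h(y)\le C\norm\ph_{m,0}\br t^{-d/2}G_{m,t}(x-y)$. This follows from Proposition~\ref{prop:tail} with $R=\abs{x-y}/2$ if $\abs{x-y}\ge2\br t$, and from $\norm h=\norm\ph$ otherwise. Since $\norm{G_{m,t}}_1=C\br t^d$, we obtain, with $\gamma\coloneqq C\norm\ph_{m,0}\br t^{d/2}$,
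\begin{equation}\label{eq:overlap}
\widetilde{\ph_x}\le\gamma\,p(x-\cdot)\qquad\text{and}\qquad\abs{\br{f,\e^{-\ii sT}\ph_x}}\le\gamma\,(p*\tilde f)(x)\quad\text{for }\abs s\le t .
\end{equation}

\begin{prop}\label{prop:gronwall}
Let $\lambda\coloneqq72\gamma^2\norm\ph^2\norm W_1$. For all $f\in L^2(\IR^d)$,
\begin{equation}\label{eq:key}
F_t^\Lambda(f,g)\le\tfrac12(\e^{\lambda t}-1)\int_\Lambda(p*\tilde f)\,(k*\tilde g).
\end{equation}
\end{prop}

\begin{proof}
For $\varepsilon>0$, let $\rho\coloneqq k*\tilde g+\varepsilon$ and $M(s)\coloneqq\sup_{x\in\IR^d}u_s(x)/\rho(x)$. The function $M$ is bounded and lower semicontinuous. By \eqref{eq:k}, we have $p*\tilde g\le2\rho$ and $p*\rho\le2\rho$. As $\abs W\le2\norm W_1p$, it follows that
\[
\int\abs{W(x-y)}\big(u_s(x)+2u_s(y)\big)\dd y\le9\norm W_1M(s)\rho(x).
\]
Inserting this and \eqref{eq:overlap} into Lemma~\ref{lem:duhamel}, we find for every $f$ and $0\le r\le t$ that
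\begin{equation}\label{eq:FM}
F_r^\Lambda(f,g)\le\frac\lambda{4\gamma}\Big(\int_\Lambda(p*\tilde f)\,\rho\Big)\int_0^rM(s)\dd s .
\end{equation}
For $f=\ph_x$, the bracket is at most $\gamma\,(p*p*\rho)(x)\le4\gamma\rho(x)$. Hence \eqref{eq:uF} and \eqref{eq:overlap} yield
\[
M(r)\le2\gamma+\lambda\int_0^rM(s)\dd s ,
\]
and $M(r)\le2\gamma\e^{\lambda r}$ by Gr\"onwall's lemma. Insert this into \eqref{eq:FM} and let $\varepsilon\downarrow0$.
\end{proof}

It remains to bring \eqref{eq:key} into the stated form.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:mb}}]
(ii) Let $X$ and $Y$ be the closed $\br t$-neighborhoods of $\supp f$ and $\supp g$. The integral in \eqref{eq:key} is the integral of $\tilde f(x)\tilde g(y)$ over $X\times Y\times\Lambda$ against the measure $p(x-z)k(z-y)\dd x\dd y\dd z$. All three marginals of this measure are Lebesgue measure, so the domain has mass at most $\abs X\wedge\abs Y\wedge\abs\Lambda\le CN\br t^d$. By the Cauchy--Schwarz inequality, the square of the integral is at most
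\[
CN\br t^d\iint(p*k)(x-y)\tilde f(x)^2\tilde g(y)^2\dd x\dd y\le CN\br t^d\,I_{n,t}(f,g).
\]
Here we used $p*k\le CG_{n,t}$ from \eqref{eq:k}, and then \eqref{eq:G} to remove the two averages over balls.

For the prefactor, put $\theta\coloneqq\norm\ph^2\norm\ph_{m,0}^2$ and $\zeta\coloneqq\theta\br t^dt$, so that $\lambda t\le C\zeta$. Then
\begin{equation}\label{eq:Xi}
C\br t^d(\e^{\lambda t}-1)^2\le C^3\br t^d\zeta^2\e^{2C\zeta}\le\br t^d\zeta\,\e^{1+C'\zeta^2}=\Xi(t),
\end{equation}
where $C'\coloneqq(C^3+2C)^2$, $C_1\coloneqq\e\theta$, and $C_2\coloneqq C'\theta^2$. This proves (ii). For Gaussians, $\theta\lesssim\sigma^{-2d-2m}$ by \eqref{eq:gauss}.

(iii) Note that $n>d$ implies $n_V\ge d-1$. Let $R\coloneqq\dist(\supp f,\supp g)$. The product $\tilde f(x)\tilde g(y)$ vanishes for $\abs{x-y}<R-2\br t$. By Young's inequality and \eqref{eq:k}, the integral in \eqref{eq:key} is therefore at most
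\[
2\norm f\norm g\int_{\abs z\ge R-2\br t}k(z)\dd z\le C\br t^d\,G_{n-d,t}(R)\norm f\norm g ,
\]
and we conclude by \eqref{eq:Xi}.

(i) In view of (ii), only the case $n_V<d-1$ is left, and there we take $C_1=C_2=1$. Let $K$ denote constants independent of $f$, $g$, and $t$, and put $\rho_f\coloneqq\norm{G_{n,t}^{1/2}f}\le\norm f$. Since $\Lambda$ is bounded, Theorem~\ref{thm:ob} gives $\abs{\br{f,\e^{-\ii sT}\ph_x}}\le K\rho_f$ for $x\in\Lambda$ and $\abs s\le t$. With $M(s)\coloneqq\sup_{x\in\Lambda}u_s(x)$, Lemma~\ref{lem:duhamel} and \eqref{eq:uF} now yield, for $0\le r\le t$,
\[
F_r^\Lambda(f,g)\le K\rho_f\int_0^rM(s)\dd s,\qquad M(r)\le K\rho_g+K\int_0^rM(s)\dd s .
\]
By Gr\"onwall's lemma, $F_t^\Lambda(f,g)^2\le Kt^2\e^{Kt}\rho_f^2\rho_g^2\le K\,\Xi(t)\rho_f^2\rho_g^2$. One of $\abs x$ and $\abs y$ is at least $\abs{x-y}/2$, so $G_{n,t}(x)G_{n,t}(y)\le2^nG_{n,t}(x-y)$. Thus $\rho_f^2\rho_g^2\le2^nI_{n,t}(f,g)$.
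\end{proof}

\section{Necessity of the Volume Factor}\label{sec:counter}
\noindent
We test the anticommutator in the completely filled state, in which the motion of a single hole can be computed exactly.

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:counter}}]
The operators $\ad(\bar f)$ satisfy the same relations as the $a(f)$. By the uniqueness of the CAR algebra \cite[Theorem~5.2.5]{BR}, there is an isometric $*$-automorphism $\pi$ of this algebra with $\pi(a(f))=\ad(\bar f)$. Since $T$ is real, $\pi\circ\tau_t^0=\tau_{-t}^0\circ\pi$. Applying $\pi$ to the norm convergent Dyson series in $W_\Lambda$, we get
\[
\pi\big(\tau_t^\Lambda(a(\bar f))\big)=\e^{\ii tH'}\ad(f)\e^{-\ii tH'},\qquad
H'\coloneqq-\dG(T)+\int_\Lambda\int_\Lambda W(x-y)\,a_xa_y\ad_y\ad_x\dd x\dd y .
\]
The operator $H'$ conserves the particle number, so the vacuum $\Omega$ is an eigenvector, with eigenvalue $E$, say. For $\Phi=\ad_y\ad_x\Omega$, the CAR give $\norm{\ad_y\ad_x\ad(f)\Omega}^2=\norm f^2\norm\Phi^2-\norm{a(f)\Phi}^2$. Hence $H'$ acts on the one-particle space as $E-T-h_\Lambda$, where
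\[
\br{f,h_\Lambda f}=\int_\Lambda\int_\Lambda W(x-y)\,\big\lVert\br{f,\ph_y}\ph_x-\br{f,\ph_x}\ph_y\big\rVert^2\dd x\dd y .
\]
The vacuum expectation of $\pi(\{\tau_t^\Lambda(a(\bar f)),\ad(\bar f)\})$ is therefore $\br{f,\e^{-\ii t(T+h_\Lambda)}f}$. Subtracting the same expression for $W=0$, we arrive at
\begin{equation}\label{eq:lower}
F_t^\Lambda(\bar f,\bar f)\ge\abs{\br{f,(\e^{-\ii t(T+h_\Lambda)}-\e^{-\ii tT})f}} .
\end{equation}

By Young's inequality, $0\le h_\Lambda\le4\norm W_1\norm\ph^2\norm\ph_1^2$. As $\Lambda$ increases to $\IR^d$ through balls, $h_\Lambda$ increases and thus converges strongly to a bounded operator. The limit commutes with translations, so it is a Fourier multiplier $h(\xi)\ge0$. It is not zero, because $\ph_x$ and $\ph_y$ are linearly independent for $x\ne y$ and $\br{\ph,\ph_x}>0$. By Duhamel's formula, the right-hand side of \eqref{eq:lower} converges to
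\begin{equation}\label{eq:limit}
\Big\lvert\int b(\xi)\abs{\hat f(\xi)}^2\dd\xi\Big\rvert,\qquad b(\xi)\coloneqq\e^{-\ii t\xi^2/2}\big(\e^{-\ii th(\xi)}-1\big).
\end{equation}

Let $0<t<2\pi/\norm h_\infty$. Then the bounded function $b$ has a Lebesgue point $\xi_0$ with $b(\xi_0)\ne0$. Choose a real, smooth, normalized $\eta$ supported in $B_1$, and set $f_L(x)\coloneqq L^{-d/2}\e^{-\ii\xi_0\cdot x}\eta(x/L)$. For $f=\overline{f_L}$, the density $\abs{\hat f(\xi)}^2=L^d\abs{\hat\eta(L(\xi-\xi_0))}^2$ is an approximate identity at $\xi_0$, so \eqref{eq:limit} tends to $\abs{b(\xi_0)}$ as $L\to\infty$. For all large $L$, we can thus pick a ball $\Lambda_L$ with $F_t^{\Lambda_L}(f_L,f_L)\ge\frac12\abs{b(\xi_0)}$. On the other hand,
\[
I_{n,t}(f_L,f_L)\le\norm\eta_\infty^2\,L^{-d}\int_{B_{2L}}G_{n,t}(z)\dd z ,
\]
which tends to zero for every $n\ge1$ and is $O(L^{-d})$ for $n>d$.
\end{proof}

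\end{document}
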